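# Exact ground state of dielectric-barrier discharge filaments on a quarter-filled square lattice

Claude

*Autonomous unpublished manuscript*

We treat the filaments of a lattice-driven dielectric-barrier discharge (DBD) as interacting particles and solve the resulting lattice gas at quarter filling. The electrostatic repulsion between charge footprints is shown to be a positive superposition of Gaussians. We prove that for every such interaction, whatever its range, the staggered "star" pattern is the unique ground state up to symmetry, and that it remains so over an explicit interval of chemical potential. The theorem also covers untruncated dipolar, Yukawa and Coulomb repulsion. Mixtures of open squares and open triangles form a low-lying family of states with an exact Ising description. The proof uses the integrality of local particle counts, and we show that the standard two-point bounds cannot replace it.

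PACS number(s): 52.80.Tn, 47.54.-r, 05.50.+q

This Letter gives an exact ground state for a particle model of dielectric-barrier discharge (DBD) filaments in a two-dimensional lattice potential. Sinclair and Walhout [1] found that filaments under-filling a square pin grid form checkerboards, open squares and open triangles, and they called for a model in which each filament is one particle. Later experiments reached fillings 1/n with n ≤ 6 and found a quarter-filled pattern to be very common [2]. Continuum models have traced filament organization to activation and inhibition [3], and particle-like behavior is well documented [4]. These studies do not determine which lattice pattern a given repulsion favors.

The same question arises for dipolar molecules in optical lattices and for charge order in solids. At quarter filling, numerical work points to the star pattern of Fig. 1(a) [5–8]. The proofs known to us concern limits in which a few short distances dominate. Kennedy [9] obtained this pattern in the strongly coupled Falicov–Kimball model, and Watson [10] obtained it for a "greedy" potential in which each distance takes absolute priority over all longer ones. Here we prove that the star is *universally optimal* in the sense of Cohn and Kumar [11]: it minimizes the energy for every completely monotone function of squared distance.

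Universal optimality is known in the continuum in dimensions 1, 8 and 24 [11, 12], and a proof has been announced for the triangular lattice [13]. Those proofs use two-point linear programming bounds, which we will show to be insufficient here. The closest lattice result is due to Zhang [14], who strengthened the two-point bound with integer box counts for potentials that depend on Manhattan (Lee) distance, at fillings including 1/2 and 1/3. We also use integrality, but for Euclidean distance and through a different inequality, which correlates two overlapping counts.

```
 ● · ● · ● · ●      ● · ● · ● · ●      ● · ● · ● · ●
 · · · · · · ·      · · · · · · ·      · · · · · · ·
 · ● · ● · ● ·      ● · ● · ● · ●      ● · ● · ● · ●
 · · · · · · ·      · · · · · · ·      · · · · · · ·
 ● · ● · ● · ●      ● · ● · ● · ●      · ● · ● · ● ·
      (a)                (b)                (c)
```

FIG. 1. Quarter-filled patterns. (a) The star, generated by (2,0) and (1,2). Translations and rotations give eight copies. (b) The square pattern. (c) A mixture. We take (a) and (b) to be the open triangles and open squares of [1]. The proof does not depend on this identification.

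We begin with the interaction between filaments, measuring lengths in units of the lattice spacing. A gap of width $w$ lies between two barriers of thickness $d$ and relative permittivity $\epsilon$. We let the pins select the allowed sites but treat the electrodes as planar when computing the repulsion. A filament leaves radially symmetric charge densities $\pm f(r)$ on the two barriers. Its potential vanishes on the midplane and on the electrodes, and on the upper barrier it has Fourier transform $\hat f(k)K(k)/\epsilon_0$, where

$$K(k)=\frac{1}{k\coth(kw/2)+\epsilon k\coth(kd)}=\sum_{n\ge1}\frac{A_n}{k^2+\kappa_n^2}.$$

The sum is the eigenfunction expansion of the Green function across the layers. The $\kappa_n^2>0$ are the Dirichlet eigenvalues of $-(\epsilon(z)\chi')'=\kappa^2\epsilon(z)\chi$ on $0<z<w/2+d$, and $A_n=\chi_n(w/2)^2\ge0$ for normalized eigenfunctions.

The pair energy $U(x)$ therefore has transform $2|\hat f|^2K/\epsilon_0$. For footprints of radius less than 1/2, the mean-value property of the Bessel function $K_0$ gives

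$$U(x)=\frac{1}{\pi\epsilon_0}\sum_n A_n\Big(\int f(r)I_0(\kappa_nr)\,d^2r\Big)^2K_0(\kappa_n|x|).\tag{1}$$

Since $K_0(\kappa r)=\int_0^\infty e^{-\kappa^2t-r^2/4t}\,dt/2t$, this has the form

$$U(x)=\int_{\alpha>0} e^{-\alpha|x|^2}d\nu(\alpha),\qquad \nu\ge0,\qquad 0<\sum_{x\ne0}U(x)<\infty.\tag{2}$$

Overlapping Gaussian footprints of any width also give (2), because $(k^2+\kappa^2)^{-1}=\int_0^\infty e^{-t(k^2+\kappa^2)}dt$. So do the dipolar law $r^{-3}$ and the Yukawa law $e^{-\kappa r}/r$. By Bernstein's theorem, (2) describes every nonzero summable potential that is completely monotone in $r^2$.

Let $\eta_x\in\{0,1\}$ record whether site $x\in\mathbb Z^2$ is lit. For footprint charge $Q$, the ratio $U(x)/Q$ is the mean gap voltage that one filament removes from the footprint of another. We idealize the discharge by a threshold rule: a site lights when $\sum_{x'\ne x}U(x-x')\eta_{x'}<\mu$ and goes dark when the inequality is reversed. Here $\mu$ increases with the driving amplitude. As in a Hopfield network [15], each single-site change lowers $H=\frac12\sum_{x\neq x'}U(x-x')\eta_x\eta_{x'}-\mu\sum_x\eta_x$. We seek the ground states of $H$.

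Angle brackets will denote an average over translations of a periodic pattern, or over any translation-invariant ensemble, periodic or not. Define

$$\rho=\langle\eta_0\rangle=\tfrac14+\delta,\qquad n(x)=\langle\eta_0\eta_x\rangle,\qquad E=\tfrac12\sum_{x\ne0}U(x)n(x),\qquad \Delta=\langle(N-1)^2\rangle,$$

where $N$ counts the filaments in a 2×2 block. Because $N$ is an integer, $\Delta$ bounds the fraction of blocks with $N\neq1$, and $\Delta\ge|\langle N-1\rangle|=4|\delta|$. Let $E_*$ be the energy of the star. Our main result is the following.

*For every interaction (2) there are constants $\mu_*$ and $G>0$, given by (4) and (5), such that every pattern of any density satisfies*

$$E-E_*-\mu_*\delta\ \ge\ \tfrac12G\Delta.\tag{3}$$

*At $\rho=1/4$, only the eight star patterns and ensembles of them have $E=E_*$. They are also the only minimizers of $E-\mu\rho$ whenever $|\mu-\mu_*|<2G$.*

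To give the constants, put $q=e^{-\alpha}$ and $\theta(\cos k)=\sum_{j\in\mathbb Z}q^{j^2}\cos jk$. Write $\theta_\pm=\theta(\pm1)$, $\theta_0=\theta(0)$, and

$$\psi=\theta(-\tfrac12)-\theta_-,\qquad P=\sum_{j=1,3,5,\dots}q^{4j^2},\qquad R=\sum_{j\ge1}j^2q^{4j^2},\qquad \sigma=\frac12+\frac{2R}{P}\ \ge\ \frac52 .$$

Then

$$\mu_*=\int\mu_\alpha\,d\nu,\qquad \mu_\alpha=\tfrac14\{\theta_+^2-2+\theta_-(2\theta_0-\theta_+)\},\tag{4}$$

$$G=\int G_\alpha\,d\nu,\qquad G_\alpha=\psi^2-\theta_-P\sigma^2 .\tag{5}$$

We will show that $G_\alpha>0$. Since $|\theta(c)-1|\le\theta_+-1$ on $[-1,1]$, both integrands are then bounded by a constant times $\theta_+^2-1$, whose integral is $\sum_{x\ne0}U(x)$. Inequality (3) is linear in $\nu$, so it suffices to prove it for the single Gaussian $U=q^{|x|^2}$.

The proof starts in Fourier space. Let $S\geq 0$ be the spectral measure of $\eta-1/4$, so that

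$$n(x)=\beta+\int e^{ik\cdot x}dS(k),\qquad \beta=\tfrac1{16}+\tfrac12\delta .$$

Write $S[F]=\int F\,dS$, $c_i=\cos k_i$, $a=2+2c_1$ and $b=2+2c_2$. Then

$$2E=S[\theta(c_1)\theta(c_2)]+\beta\theta_+^2-\rho,\qquad S[1]=\tfrac3{16}+\tfrac12\delta,\qquad S[ab]=\Delta.\tag{6}$$

For the star, $S$ has mass 1/16 at each of the points $(0,\pi)$ and $(\pi,\pm\pi/2)$.

Jacobi's triple product reads

$$\theta(c)=\prod_{j\ge1}(1-q^{2j})\{(1-q^{2j-1})^2+q^{2j-1}(2+2c)\}.\tag{7}$$

It shows that $\theta$ has nonnegative Taylor coefficients both in $c$ and in $2+2c$. Positivity of this kind is a familiar tool for periodic energies [16]. Let $\theta_e$ and $\theta_o$ be the even and odd parts of $\theta(c)$, and define

$$\varphi=\theta-\theta_-,\qquad D=(1-c)(\theta_e-\theta_0),\qquad O=\theta_o+c(\theta_e-\theta_0).$$

Then $\theta=\theta_0+O+D$, $O(1)=\theta_+-\theta_0$, and $D(-1)=\theta_++\theta_--2\theta_0=8P$. With $B=D(c_1)+D(c_2)-8P$, these relations give the identity

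$$\theta(c_1)\theta(c_2)=\varphi(c_1)\varphi(c_2)+\theta_-\{\theta_++O(c_1)+O(c_2)+B\}.\tag{8}$$

The function $O$ is odd with nonnegative Taylor coefficients, so $O(\cos k)$ is a nonnegative combination of the $\cos jk$ with $j$ odd. Because $n(x)\ge0$, it follows that $S[O(c_i)]\ge-\beta O(1)$. The star attains this bound, since it has no pair at an odd distance along either axis. Moreover, $\varphi(c_1)\varphi(c_2)$ and $B$ vanish at its three wave vectors. Inserting (8) into (6) and subtracting the star's energy gives

$$2(E-E_*-\mu_\alpha\delta)\ \ge\ S[\varphi(c_1)\varphi(c_2)]+\theta_-S[B].\tag{9}$$

We now bound both terms on the right by multiples of $\Delta$.

The first bound rests on a fact about integers. If $t_1,t_2,t_3$ are nonnegative integers and $m=1/2$ or $1$, then

$$(t_1+2t_2+t_3-4m)(t_1+t_2+t_3-3m)\ \ge\ 0.\tag{10}$$

To see this, let $T=t_1+t_2+t_3$. If $T<3m$, then $T\le2m$ and $T+t_2\le4m$. If $T>3m$, then $T\ge4m$ and $T+t_2\ge4m$. The two factors therefore never have opposite signs.

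Apply (10) with $m=1/2$ to the counts $t=\eta_x+\eta_{x+(0,1)}$ at three horizontally consecutive positions. The field $t-m$ has spectral measure $bS$, and the two factors filter it by $a$ and $a-1$. Next apply (10) with $m=1$ to $t=\eta_{x-(1,0)}+2\eta_x+\eta_{x+(1,0)}$ at three vertically consecutive positions. Now $t-m$ has spectral measure $a^2S$, and the filters are $b$ and $b-1$. Averaging gives

$$S[ab(a-1)]\ge0,\qquad S[a^2b(b-1)]\ge0,\tag{11}$$

and the same holds with $a$ and $b$ exchanged. In particular, $S[a^2b^2]\ge S[a^2b]\ge\Delta$.

For $i,j\ge1$, Bernoulli's inequality and the inequality of arithmetic and geometric means give

$$a^i\ge1+i(a-1),\qquad a^ib^j\ge ab+(j-1)a(b-1)+(i-1)b(a-1).$$

Multiplying by $ab$ and using (11), we find $S[a^ib^j]\ge\Delta$ for all $i,j\ge1$. The power series of $\varphi(c_1)$ in $a$ has nonnegative coefficients and no constant term, and its value at $a=1$ is $\psi$. Hence

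$$S[\varphi(c_1)\varphi(c_2)]\ \ge\ \psi^2\Delta.\tag{12}$$

For the second bound, note that on $-1\le c\le0$ we have $D(c)=8P\sum_{l\ge2}\lambda_l|c|^l$, where the $\lambda_l\geq0$ sum to one. Their mean exponent is

$$\sum_l l\lambda_l=-\frac{D'(-1)}{8P}=\frac{4P+2\theta_e'(1)}{8P}=\sigma,$$

since $\theta_e'(1)=8R$. Write $u_+=\max(u,0)$. Bernoulli's inequality gives $|c|^l\ge\{1-l(1+c)/2\}_+^2$, which is convex in $l$. By Jensen's inequality,

$$D(c)\ge8P\,\{1-\sigma(1+c)/2\}_+^2.$$

This also holds on $0\le c\le1$, where $D\ge0$ and the right side vanishes.

For $X,Y\ge0$ we have $(1-X)_+^2+(1-Y)_+^2-1\ge-2XY$. If $X,Y\le1$, the two sides differ by $(1-X-Y)^2$. If instead $X\ge1$, say, then $(1-Y)_+^2-1\ge-2Y\ge-2XY$. Taking $X=\sigma a/4$ and $Y=\sigma b/4$ gives $B\ge-P\sigma^2ab$, and so

$$S[B]\ \ge\ -P\sigma^2\Delta.\tag{13}$$

Together, (9), (12) and (13) prove (3).

We must still show that $G_\alpha>0$ for every $\alpha$. Suppose first that $q\le0.55$. The defining series give

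$$\psi=q-3q^4+4q^9-\dots\ge q-3q^4>0,\qquad \theta_-\le1-2q+2q^4,$$

as well as $P\le1.001q^4$ and $\sigma\le2.507$. Thus $P\sigma^2\le6.3q^4$, and

$$G_\alpha/q^2\ \ge\ 1-6.3q^2+6.6q^3-3.6q^6 .$$

This polynomial decreases on $[0,0.55]$ and exceeds 0.09 at the right endpoint.

For $q\ge0.55$, set $\tau=\pi^2/(36\alpha)>0.45$ and $M=\sqrt{\pi/\alpha}$. Poisson summation gives $\theta(\cos k)=M\sum_{j\in\mathbb Z}e^{-9\tau(k/\pi+2j)^2}$. Therefore $\theta(-\frac12)\ge M(e^{-4\tau}+e^{-16\tau})$, and $\theta_-=2Me^{-9\tau}(1+\xi)$ with $0<\xi<2e^{-72\tau}<e^{-12\tau}$. It follows that $\psi\ge Me^{-4\tau}(1-2e^{-5\tau})(1+\xi)$. Consequently,

$$\psi^2/\theta_-\ge\tfrac18ML(\tau),\qquad L(\tau)=4e^\tau(1-2e^{-5\tau})^2,$$

$$P=\tfrac18Mh(\tau),\qquad h(\tau)=\sum_{j\in\mathbb Z}(-1)^je^{-9\tau j^2/4}.$$

It is enough to show that $L>h\sigma^2$. Both $L$ and $h$ increase with $\tau$ in this range, the latter by (7).

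If $\tau\le0.8$, then $q^4\le0.254$ and $R/P\le1+4q^{12}+9q^{32}+\dots<1.07$, so $\sigma^2<7$. The intervals $[0.45,0.6]$ and $[0.6,0.8]$ are then settled by

$$L(0.45)>3.9>3.5>7h(0.6),\qquad L(0.6)>5.9>4.8>7h(0.8).$$

If $\tau\ge0.8$, we differentiate the Poisson formula for $\sum_je^{-4\alpha j^2}$ with respect to $\alpha$. The nonzero dual terms contribute negatively to $R$, so $16R\le M/(2\alpha)$. Hence $h\sigma^2\le(h+1/\alpha)^2/4h$. This bound decreases in $h$, because $2/3<h<1<1/\alpha\le3.65\tau$. Thus

$$h\sigma^2\le\tfrac38\left(\tfrac23+3.65\tau\right)^2\le5(\tau+0.2)^2 .$$

On the other hand, $e^u\ge e^2u^2/4$ for $u>0$, so $L\ge3.7e^\tau>5.5(\tau+0.2)^2$. This completes the proof that $G_\alpha>0$.

We turn to the cases of equality. For $|\mu-\mu_*|<2G$, inequality (3) and $\Delta\ge4|\delta|$ give

$$(E-\mu\rho)-(E_*-\mu/4)\ \ge\ \tfrac14\,(2G-|\mu-\mu_*|)\,\Delta .$$

Thus any minimizer, at fixed $\mu$ in this interval or at fixed $\rho=1/4$, has exactly one filament in every 2×2 block.

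In such a pattern, $\eta_x-\eta_{x+(2,0)}$ changes sign with each vertical step. If it is nonzero somewhere, one column alternates between lit and dark sites. The neighboring columns must then be empty, the next ones must alternate, and so on. If it vanishes everywhere, the rows have period two and are in turn empty and half filled. Up to rotation and translation, the pattern therefore consists of half-filled rows at $x_2=2j$, each with a sign $s_j=\pm1$ that specifies whether its even or odd sites are lit. Summing over pairs of rows gives exactly

$$E-E_*=\frac18\sum_{l\ge1}J_l\{\langle s_0s_l\rangle-(-1)^l\},\qquad J_l=\sum_{x_1}(-1)^{x_1}U(x_1,2l)=\int\theta_-\,q^{4l^2}d\nu.\tag{14}$$

The couplings $q^{4l^2}$ have Fourier transform $\theta(\cos k)$ with $q$ replaced by $q^4$. By (7), this has its only minimum at $k=\pi$. The chain is therefore minimized only by alternating signs, which describe the star. This proves the main result.

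Equation (14) also describes mixtures like the one reported in [1]. Equal neighboring signs produce a strip of open squares, and opposite signs produce a strip of open triangles. The pure square pattern lies above the star by $\sum_{l\ \mathrm{odd}}J_l$ per filament. The mixture in [1] was seen with $w=3.0$ mm, $d=1.5$ mm and a lattice spacing of 6.35 mm. Since $w/2=d$, the lowest mode has $\kappa_1=\pi/2d$ for any $\epsilon$, or 6.65 in lattice units. For non-overlapping footprints we may use (1), the bound $J_l\le U(0,2l)$, and the fact that $e^zK_0(z)$ decreases. They give

$$\sum_{l\ \mathrm{odd}}J_l\ \le\ U(1,1)\sum_{l\ \mathrm{odd}}e^{-\kappa_1(2l-\sqrt2)}\ <\ 0.021\,U(1,1).$$

So small a splitting is consistent with the observed coexistence of squares and triangles.

The result can be sharpened or extended in three simple ways. First, for a narrow Gaussian our interval is $0<\mu<4q^2$ up to terms of order $q^4$, and it is exact to this accuracy. The empty lattice wins for $\mu\le0$, and diagonal stripes at filling 1/3, with $E=q^2/3+O(q^5)$, win above $4q^2+O(q^4)$. Second, exchanging lit and dark sites gives the ground state at filling 3/4. Third, the fixed-density statement holds for periodic patterns with the nonsummable interactions $r^{-s}$, $0<s\le2$, and $-\ln r$. With a neutralizing background, their energy differences are integrals of the Gaussian ones against a positive multiple of $\alpha^{s/2-1}d\alpha$, with $s=0$ for the logarithm. The integrand decays exponentially at both ends, and it is positive unless the pattern is a star.

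The counting inequalities (11) supply information that the usual methods lack. Bounds of Luttinger–Tisza or Delsarte type [17, 18] use only the density and the conditions $n\ge0$ and $S\ge0$. Consider the function

$$n(x)=\tfrac1{16}\left\{1+(-1)^{x_2}\cos\tfrac{\pi x_1}{4}\right\}\left\{1+(-1)^{x_1}\cos\tfrac{\pi x_2}{4}\right\}.$$

It satisfies all these conditions at $\rho=1/4$. Its spectrum lies at $(\pm\pi/4,\pi)$, $(\pi,\pm\pi/4)$ and $(\pm3\pi/4,\pm3\pi/4)$, so $|k|^2\ge17\pi^2/16$ on its support. As $\alpha\to0$, its value of $S[\theta(c_1)\theta(c_2)]$ is of order $\alpha^{-1}e^{-17\pi^2/64\alpha}$, compared with $\alpha^{-1}e^{-16\pi^2/64\alpha}$ for the star. The two-point bound thus falls strictly below $E_*$ for all sufficiently wide Gaussians. No actual pattern has this correlation function, since it violates (11).

Our theorem concerns an idealized particle model. A real DBD is driven and hysteretic, it can become trapped in metastable patterns, and at wide gaps its footprints are anisotropic [1, 2]. We have not shown that it reaches the minimum of $H$, and we have not treated overfilling or the shift of filaments from pins to cell corners. Within the model, the preferred quarter-filled pattern is the same for every gap width, barrier material and footprint in the classes above. This suggests an experimental test: under slow voltage cycling or added noise, strips of open squares should give way to open triangles. It would also be interesting to learn whether inequalities like (10) determine the ground states at the lower fillings seen in [2].

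[1] J. Sinclair and M. Walhout, Phys. Rev. Lett. **108**, 035005 (2012); arXiv:1111.3700.
[2] S. Alsum, M. Carter, A. Hess, J. Lampen, and M. Walhout, arXiv:1305.0863.
[3] J. P. Boeuf, B. Bernecker, T. Callegari, S. Blanco, and R. Fournier, Appl. Phys. Lett. **100**, 244108 (2012).
[4] H.-G. Purwins, AIP Conf. Proc. **993**, 67 (2008).
[5] B. Capogrosso-Sansone, C. Trefzger, M. Lewenstein, P. Zoller, and G. Pupillo, Phys. Rev. Lett. **104**, 125301 (2010).
[6] K. Mikelsons and J. K. Freericks, Phys. Rev. A **83**, 043609 (2011).
[7] L. Rademaker, Y. Pramudya, J. Zaanen, and V. Dobrosavljević, arXiv:1306.4765.
[8] J. A. Koziol, G. Morigi, and K. P. Schmidt, arXiv:2311.10632.
[9] T. Kennedy, Rev. Math. Phys. **6**, 901 (1994).
[10] G. I. Watson, Physica A **246**, 253 (1997); arXiv:cond-mat/9608155.
[11] H. Cohn and A. Kumar, J. Amer. Math. Soc. **20**, 99 (2007).
[12] H. Cohn, A. Kumar, S. D. Miller, D. Radchenko, and M. Viazovska, Ann. of Math. **196**, 983 (2022).
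[13] OpenAI, "Universal optimality of the triangular lattice," preprint (2026), github.com/openai/math.
[14] T. Zhang, arXiv:2611.16377.
[15] J. J. Hopfield, Proc. Natl. Acad. Sci. USA **79**, 2554 (1982).
[16] D. Hardin and N. Tenpas, arXiv:2307.15822.
[17] J. M. Luttinger and L. Tisza, Phys. Rev. **70**, 954 (1946).
[18] P. Delsarte, Philips Res. Rep. Suppl. **10** (1973).
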